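\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local uniqueness for $E_1$-minimizers]{An elementary proof of local uniqueness for surfaces with vanishing CR invariant energy $E_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Chiu, Yang and Zhang proved a local uniqueness theorem for surfaces with zero $E_1$ energy in the Heisenberg group by diagonalizing a quasi-linear system of four equations. We prove it, under weaker hypotheses, by factoring a difference of two squares and applying the first derivative test. We also give short direct proofs of their classification of rotationally symmetric solutions and of their second variation formula for the Clifford torus.
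\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M,J,\Theta)$ be the Heisenberg group $H_1$ or the standard CR sphere $S^3$, with Reeb field $T$ and contact bundle $\xi=\ker\Theta$. Its Webster curvature $W$ equals $0$ or $2$ respectively. At a nonsingular point ($T\Sigma\neq\xi$) of a surface $\Sigma\subset M$, take $e_1\in T\Sigma\cap\xi$ of unit length for the Levi metric $\frac12d\Theta(\cdot,J\cdot)$. Put $e_2=Je_1$, and let $e^1,e^2,\Theta$ be dual to $e_1,e_2,T$. The deviation function $\alpha$ and the $p$-mean curvature $H$ are defined by
\[
T+\alpha e_2\in T\Sigma,\qquad \nabla_{e_1}e_1=He_2,
\]
using the Tanaka--Webster connection \cite{CHMY05}. The CR invariant energy $E_1$ is due to Cheng, and Cheng, Yang and Zhang \cite{CYZ18} wrote it as
\[
E_1(\Sigma)=\int_\Sigma|H_{cr}|^{3/2}\,\Theta\wedge e^1,\qquad
H_{cr}=e_1\alpha+\frac12\alpha^2+\frac16H^2+\frac14W .
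\]
A surface in $H_1$ is an \emph{absolute $E_1$-minimizer} if its nonsingular part satisfies
\begin{equation}\label{E}
e_1\alpha+\frac12\alpha^2+\frac16H^2=0 .
\end{equation}

On $H_1$ we have $\Theta=dt+x\,dy-y\,dx$. For a nonsingular graph $t=u(x,y)$, define $D>0$, the angle $\theta$, and two orthonormal vector fields in the $xy$-plane by
\begin{equation}\label{DN}
\nabla u+(-y,x)=DN,\qquad N=(\cos\theta,\sin\theta),\qquad X=(\sin\theta,-\cos\theta).
\end{equation}
We call a plane curve \emph{non-characteristic for $u$} if it is transversal to both $X$ and $N-\frac13DH\,X$. Our main purpose is to give a short proof of the following form of the uniqueness theorem of Cheng, Chiu, Yang and Zhang \cite[Theorem 1.1]{CCYZ}.

\begin{theorem}\label{T1}
Let the graphs of $u,v\in C^3(\Omega)$ be nonsingular absolute $E_1$-minimizers. Let $\Gamma\subset\Omega$ be a connected embedded $C^1$ curve without endpoints, non-characteristic for $u$. Assume that $u$ and $v$ have the same $\alpha$ and $\theta$ along $\Gamma$, and the same $H$ at one point of $\Gamma$. Then $v-u$ is constant on a neighborhood of $\Gamma$. In particular, $u=v$ near $\Gamma$ if $u=v$ at one point of $\Gamma$.
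\end{theorem}

In \cite{CCYZ} the solutions are $C^\infty$, the curve lies on a circle $r=\mathbf c$, the values of $H$ agree along the whole curve, and a certain $4\times4$ matrix $A$ is assumed invertible there. That last assumption implies our transversality condition (Remark \ref{R-A}) and is strictly stronger (Example \ref{Ex}). The data $H,\alpha,\theta$ do not change when a constant is added to $u$. So the conclusion ``$u=v$'' of \cite{CCYZ} has to be read for graphs through a common initial curve, as in the last sentence of Theorem \ref{T1}.

The proof in \cite{CCYZ} is the only one we know of in the literature. It differentiates the equation and adjoins a Codazzi-like equation, to get a quasi-linear system for $(\theta,\alpha,H,e_1\alpha)$. It then inverts $A$ and finds a basis of eigenvectors case by case. Finally it invokes the uniqueness theorem for linear hyperbolic systems and the fundamental theorem for surfaces in $H_1$. One could instead appeal to the general theory of nonlinear hyperbolic equations in two variables (\cite{Lewy}, \cite[Chapter V]{CH}). This only moves the reduction to a system, and the integration along characteristics, into the theorem quoted.

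Our proof needs none of these steps. We subtract the equations for $u$ and $v$ as they stand. With $w=v-u$, a difference of squares gives
\[
\nabla^2w(X,Y)=O(|\nabla w|)
\]
for an explicit vector field $Y$. The first derivative test, applied to a weighted maximum of $|Xw|$ and $|Yw|$, then gives $\nabla w=0$. The equation is never differentiated, no characteristic curve or integral estimate is used, and no uniqueness theorem is quoted. Two ingredients are borrowed. The idea of treating the difference of two solutions by a pointwise differential inequality goes back to Haar \cite{Haar}. The directions $X$ and $N-\frac13DH\,X$ were identified in \cite[Section 3]{CCYZ}, where $X$ is written $N^\perp$.

The other two theorems in the introduction of \cite{CCYZ} also have short proofs, independent of Theorem \ref{T1}. Write $(r,\phi)$ for polar coordinates in the $xy$-plane.

\begin{theorem}[{\cite[Theorem 1.2]{CCYZ}}]\label{T2}
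Up to vertical translation, the connected smooth absolute $E_1$-minimizers in $H_1$ that are invariant under rotation about the $t$-axis and complete in the induced Euclidean metric are the two paraboloids $t=\pm\frac{\sqrt3}2r^2$ and the shifted Heisenberg spheres
\begin{equation}\label{sph}
\Big(r^2\pm\frac{\sqrt3}2\rho_0^2\Big)^2+4t^2=\rho_0^4,\qquad\rho_0>0,
\end{equation}
of type I (sign $+$) and type II (sign $-$).
\end{theorem}

Here the point is that \eqref{E} forces the profile curve to have constant curvature in the coordinates $(r^2/2,t)$. Up to normalization these are the coordinates of the Kor\'anyi map, which Platis \cite{Pl} used for surfaces of revolution.

\begin{theorem}[{\cite[Theorem 1.3]{CCYZ}}]\label{T3}
Let $\Sigma_\varepsilon$ be a smooth variation of the Clifford torus $\Sigma_0=\{|z_1|=|z_2|\}\subset S^3$, with initial velocity $fe_2+gT$. Then the first variation of $E_1$ vanishes, and
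\begin{equation}\label{SV}
\frac{d^2}{d\varepsilon^2}\Big|_{0}E_1(\Sigma_\varepsilon)
=\frac{\sqrt2}4\int_{\Sigma_0}\big[(e_1e_1f)^2+3(e_1Tf)^2-7(e_1f)^2+9f\,TTf+12f^2\big]\,\Theta\wedge e^1 .
\end{equation}
\end{theorem}

Formula \eqref{SV} is obtained in \cite{CCYZ} by linearizing the Euler--Lagrange operator of \cite{CYZ18}; Ho \cite{Ho} has computed its analogue on the Rossi spheres. We read it off from the Taylor expansion of the integrand. For $f=\operatorname{Re}(z_1z_2)$ one has $e_1f=0$ and $TTf=-4f$, so the bracket equals $-24f^2$. This recovers the negative answer, found in \cite{CCYZ}, to a conjecture of \cite{CYZ18}.

\begin{corollary}[\cite{CCYZ}]
There are tori arbitrarily close to the Clifford torus with smaller energy $E_1$.
\end{corollary}

Section \ref{S2} writes \eqref{E} in terms of the Hessian of $u$, and Section \ref{S3} proves Theorem \ref{T1}. Sections \ref{S4} and \ref{S5} prove Theorems \ref{T2} and \ref{T3}.

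\section{The equation in Hessian form}\label{S2}

For functions in the plane, $\nabla$ and $\nabla^2$ denote the Euclidean gradient and Hessian. We write $\partial_X$ for the componentwise derivative along $X$.

\begin{proposition}
A nonsingular graph $t=u(x,y)$ has $\alpha=-1/D$ and
\begin{equation}\label{H}
\nabla^2u(X,X)=DH .
\end{equation}
It satisfies \eqref{E} if and only if
\begin{equation}\label{PDE}
\nabla^2u(X,N)=\frac16(DH)^2-\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
Projection to the $xy$-plane identifies $\xi$ with the Euclidean plane, $J$ with rotation by $\pi/2$, and the connection with the flat one. On the graph, $\Theta=DN\cdot(dx,dy)$. So we may take $e_1$ and $e_2$ to project to $-X$ and $-N$, as in \cite{CCYZ}. The definitions of $\alpha$ and $H$ then give
\[
1=\Theta(T+\alpha e_2)=-\alpha D,\qquad \partial_XN=HX .
\]
Differentiating \eqref{DN} along $X$, we find
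\[
(\nabla^2u)X+N=(XD)\,N+DH\,X .
\]
The $X$-component is \eqref{H}, and the $N$-component is $XD=\nabla^2u(X,N)+1$. Since $e_1\alpha=-D^{-2}XD$, equation \eqref{E} says that $XD=\frac12+\frac16(DH)^2$. This is \eqref{PDE}.
\end{proof}

\begin{remark}\label{R-A}
This remark serves only to compare hypotheses. Put $s=Xr=\sin(\theta-\phi)$ and $c=Nr=\cos(\theta-\phi)$. The matrix in \cite[Theorem 1.1]{CCYZ} is
\[
A=\begin{pmatrix}
\frac13sH+c\alpha&s&0&0\\
-c\alpha&s&0&0\\
0&6s\alpha&-c\alpha&s\\
2c\alpha^2&2s\alpha&-\frac23sH-c\alpha&-s
\end{pmatrix}.
\]
Multiplying the determinants of its two diagonal blocks gives
\begin{equation}\label{det}
\det A=2\alpha\,s^2\,\big(c-\tfrac13DHs\big)\big(\tfrac13sH+2c\alpha\big).
\end{equation}
So $\det A\ne0$ implies $Xr\neq0$ and $(N-\frac13DH\,X)r\neq0$. That is, the curve $r=\mathbf c$ is non-characteristic for $u$, and Theorem \ref{T1} applies to each of its components.
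\end{remark}

\section{Proof of Theorem \ref{T1}: the local uniqueness}\label{S3}

Mark the quantities belonging to $v$ with a tilde, and put $w=v-u$. By \eqref{DN},
\[
\nabla w=\tilde D\tilde N-DN .
\]
Hence $\nabla w=0$ on $\Gamma$. Also $|\tilde D-D|\le|\nabla w|$, so that
\begin{equation}\label{frames}
|\tilde X-X|=|\tilde N-N|\le 2|\nabla w|/D .
\end{equation}
Let $p\in\Gamma$ be any point with $\tilde H(p)=H(p)$. We claim that $\nabla w=0$ near $p$. We work on a closed disc $B\subset\Omega$ centered at $p$, and all $O(\cdot)$ terms are uniform on $B$.

\subsection{Subtracting the equations}
Subtract \eqref{H} and \eqref{PDE} from the same equations for $v$. By \eqref{frames}, replacing $\tilde X,\tilde N$ by $X,N$ in the bounded form $\nabla^2v$ costs $O(|\nabla w|)$. Therefore
\begin{align*}
\nabla^2w(X,X)&=\tilde D\tilde H-DH+O(|\nabla w|),\\
\nabla^2w(X,N)&=\tfrac16(\tilde D\tilde H+DH)(\tilde D\tilde H-DH)+O(|\nabla w|).
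\end{align*}
Eliminating $\tilde D\tilde H-DH$, we obtain
\[
\nabla^2w(X,Y)=O(|\nabla w|),\qquad\text{where}\quad Y:=N-\tfrac16(\tilde D\tilde H+DH)\,X .
\]
The fields $X,Y$ are $C^1$ and the Hessian is symmetric. So both $X(Yw)$ and $Y(Xw)$ equal $\nabla^2w(X,Y)+O(|\nabla w|)$. Put $m=\max(|Xw|,|Yw|)$. As $X$ and $Y$ are everywhere independent, $|\nabla w|=O(m)$. Thus there is a constant $C$ with
\begin{equation}\label{key}
|X(Yw)|\le Cm,\qquad |Y(Xw)|\le Cm\qquad\text{on }B .
\end{equation}

\subsection{The first derivative test}
Let $\eta$ be a $C^1$ defining function of $\Gamma$ near $p$; for a circle, $\eta=r-\mathbf c$. Put
\[
\psi=|\eta|+\operatorname{dist}(\cdot,p)^2 .
\]
At $p$ we have $Y=N-\frac13DH\,X$. So $X\eta$ and $Y\eta$ are nonzero at $p$, while the gradient of $\operatorname{dist}(\cdot,p)^2$ vanishes there. After shrinking $B$, there is therefore $\delta>0$ such that
\[
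|X\psi|\geq\delta,\qquad|Y\psi|\ge\delta\qquad\text{on }B\setminus\Gamma .
\]
Choose $\varepsilon>0$ so small that $C\varepsilon<\delta$ and that $\varepsilon<\psi$ on $\partial B$.

The continuous function $(\varepsilon-\psi)m$ vanishes on $\Gamma\cap B$ and is nonpositive on $\partial B$. Suppose that its maximum over $B$ is positive. It is then attained at an interior point $q\notin\Gamma$, where $m>0$ and $\psi<\varepsilon$. Our estimates are symmetric in $X$ and $Y$, so we may assume that $m(q)=|Yw(q)|$. Since $|Yw|\le m$, the function $(\varepsilon-\psi)\,Yw$ has a local extremum at $q$, and its derivative along $X$ vanishes there. By \eqref{key}, at $q$ we get
\[
\delta m\le|X\psi|\,|Yw|=(\varepsilon-\psi)\,|X(Yw)|\le C\varepsilon m<\delta m,
\]
a contradiction. Hence $m=0$ on the neighborhood $B\cap\{\psi<\varepsilon\}$ of $p$. This proves the claim.

The set $\{p\in\Gamma:\tilde H(p)=H(p)\}$ is nonempty and closed in $\Gamma$. It is open by the claim, so it is all of $\Gamma$. Thus $\nabla w=0$ on a disc about each point of $\Gamma$. The union of these discs is a connected neighborhood of $\Gamma$, on which $w$ is constant. \qed

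\section{Proof of Theorem \ref{T2}: the classification}\label{S4}

Let $\Sigma$ be rotationally symmetric. It is nonsingular off the axis, because $\Theta(\partial_\phi)=r^2$. Put $R=r^2/2$, and let $\gamma$ be a component of the profile curve in the half-plane $\{(R,t):R>0\}$. Parametrize $\gamma$ by the Euclidean arc length $\ell$ of this half-plane. Denote its unit tangent by $(s,c)$ and its curvature by $k$, so that
\[
R'=s,\qquad t'=c,\qquad s'=-kc,\qquad c'=ks .
\]

Where $s>0$, the surface is a graph with $u_r=rc/s$. By \eqref{DN}, $D=r/s$, $Nr=c$ and $Xr=s$, in agreement with the notation of Remark \ref{R-A}. On functions of $r$ the field $X$ acts as $s\,d/dr=r\,d/d\ell$. Also $H=X\cdot\partial_XN=\operatorname{div}N$. Hence
\[
\alpha=-\frac sr,\qquad e_1\alpha=r\Big(\frac sr\Big)'=-kc-\frac{s^2}{r^2},\qquad H=\frac1r\frac{d(rc)}{dr}=\frac cr+kr .
\]
Using $s^2+c^2=1$, we obtain
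\begin{equation}\label{rot}
6r^2H_{cr}=4(c-kR)^2-3 .
\end{equation}
Reversing the parameter changes the signs of $s,c,k$, so \eqref{rot} also holds where $s<0$. On an interval where $s=0$ the surface is a cylinder, with $\alpha=k=0$ and $H^2=r^{-2}$, and both sides equal $1$. By continuity, \eqref{rot} holds on all of $\gamma$.

Equation \eqref{E} is therefore equivalent to
\begin{equation}\label{lin}
c-kR=b,\qquad\text{with a constant } b=\pm\tfrac{\sqrt3}2 .
\end{equation}
Differentiating gives $k'R=0$, so $k$ is constant. If $k=0$, then $c=b$ and $|s|=\frac12$, so $t-t_0=\pm\frac{\sqrt3}2r^2$ for some $t_0$. If $k\ne0$, then $s'=-kt'$ gives $s=-k(t-t_0)$, and so
\[
(kR+b)^2+k^2(t-t_0)^2=1 .
\]
This is a vertical translate of \eqref{sph}, with $\rho_0^2=2/|k|$.

Conversely, all these lines and circles satisfy \eqref{lin} and cross $R=0$ transversally. So they generate smooth absolute $E_1$-minimizers, which are closed in $\mathbb R^3$ and hence complete. If $\Sigma$ is complete, $\gamma$ cannot end inside the half-plane, and $\Sigma$ contains the limit points of $\gamma$ on the axis. Thus $\Sigma$ contains one of these surfaces as an open and closed subset. If $\Sigma$ is connected, it equals that surface. \qed

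\begin{example}\label{Ex}
On any rotationally symmetric solution graph, $c-\frac13DHs=\frac23b\neq0$. So every circle $r=\mathbf c>0$ in its domain is non-characteristic. Take the lower half of the type II sphere with $\rho_0=1$, where $k=2$, $b=-\frac{\sqrt3}2$ and $c=r^2-\frac{\sqrt3}2$.

The last factor in \eqref{det} equals $-s(3c+2b)/(3r)$, which vanishes on the circle $r^2=5\sqrt3/6$. There Theorem \ref{T1} applies although $\det A=0$.

On the circle $r^2=\sqrt3$ we have $c=\frac{\sqrt3}2$. There the graph has the same $\alpha$ and $\theta$ as the paraboloid $t=\frac{\sqrt3}2r^2$, but a different $H$. So the assumption on $H$ in Theorem \ref{T1} cannot be dropped.
\end{example}

\section{Proof of Theorem \ref{T3}: the second variation}\label{S5}

\subsection{Graphs over the Clifford torus}
Near $\Sigma_0=\{\chi=0\}$ we use the coordinates
\[
(z_1,z_2)=\big(\cos(\tfrac\pi4-\chi)\,e^{i(\tau-\sigma)},\ \sin(\tfrac\pi4-\chi)\,e^{i(\tau+\sigma)}\big).
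\]
The contact form $\sum_j(x_j\,dy_j-y_j\,dx_j)$ becomes $\Theta=d\tau-\sin2\chi\,d\sigma$. The round metric, which restricts to the Levi metric on $\xi$, is $\Theta^2+(\mathring e^1)^2+(\mathring e^2)^2$, where $\mathring e^1=\cos2\chi\,d\sigma$ and $\mathring e^2=d\chi$. We have $d\Theta=2\mathring e^1\wedge\mathring e^2$, and the dual frame is
\[
\mathring e_1=\frac{\partial_\sigma+\sin2\chi\,\partial_\tau}{\cos2\chi},\qquad
\mathring e_2=J\mathring e_1=\partial_\chi,\qquad T=\partial_\tau .
\]
The structure equations $d\mathring e^1=-\mathring e^2\wedge\omega$ and $d\mathring e^2=\mathring e^1\wedge\omega$ hold with $\omega=2\sin2\chi\,d\sigma$. So the connection is given by $\nabla\mathring e_1=\omega\otimes\mathring e_2$.

On a graph $\chi=h(\sigma,\tau)$, write $e_1=\cos\beta\,\mathring e_1+\sin\beta\,\mathring e_2$ with $|\beta|<\pi/2$. The vectors $e_1$ and $T+\alpha e_2$ annihilate $\chi-h$, and $H=e_1\beta+\omega(e_1)$. Hence
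\[
\tan\beta=\frac{h_\sigma+h_\tau\sin2h}{\cos2h},\qquad \alpha=h_\tau\cos\beta,\qquad H=e_1\beta+2\cos\beta\tan2h .
\]
In the coordinates $(\sigma,\tau)$ on the graph,
\[
e_1=\frac{\cos\beta}{\cos2h}(\partial_\sigma+\sin2h\,\partial_\tau),\qquad
\Theta\wedge e^1=\frac{\cos2h}{\cos\beta}\,d\tau\wedge d\sigma .
\]
The last formula holds because $\Theta\wedge e^1$ takes the value $1$ on the pair $(\partial_\tau,e_1)$.

\subsection{Expansion of the energy}
For small $\varepsilon$, the surface $\Sigma_\varepsilon$ is the graph of $h=\varepsilon a$, where $a$ is smooth in $(\sigma,\tau,\varepsilon)$. At $\varepsilon=0$ we have $a=d\chi(fe_2+gT)=f$. The formulas above give
\begin{gather*}
\beta=\varepsilon f_\sigma+O(\varepsilon^2),\qquad e_1=\partial_\sigma+2\varepsilon f\partial_\tau+O(\varepsilon^2),\\
\alpha=\varepsilon a_\tau+O(\varepsilon^3),\qquad H=\varepsilon(f_{\sigma\sigma}+4f)+O(\varepsilon^2).
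\end{gather*}
Since $W=2$, it follows that
\begin{align*}
2H_{cr}&=1+2\varepsilon a_{\sigma\tau}+\varepsilon^2\big[4ff_{\tau\tau}+f_\tau^2+\tfrac13(f_{\sigma\sigma}+4f)^2\big]+O(\varepsilon^3),\\
\frac{\cos2h}{\cos\beta}&=1+\varepsilon^2\big[\tfrac12f_\sigma^2-2f^2\big]+O(\varepsilon^3).
\end{align*}
Now use $(1+x)^{3/2}=1+\frac32x+\frac38x^2+O(x^3)$. The term $3\varepsilon a_{\sigma\tau}$ integrates to zero for every $\varepsilon$. So, up to $O(\varepsilon^3)$, the difference $E_1(\Sigma_\varepsilon)-E_1(\Sigma_0)$ equals
\[
\frac{\varepsilon^2}2\cdot\frac{\sqrt2}4\int_{\Sigma_0}\big[3f_{\sigma\tau}^2+12ff_{\tau\tau}+3f_\tau^2+(f_{\sigma\sigma}+4f)^2+f_\sigma^2-4f^2\big]\,d\tau\wedge d\sigma .
\]
Integration by parts replaces $3f_\tau^2$ by $-3ff_{\tau\tau}$, and $8ff_{\sigma\sigma}$ by $-8f_\sigma^2$. On $\Sigma_0$ we have $e_1=\partial_\sigma$, $T=\partial_\tau$ and $\Theta\wedge e^1=d\tau\wedge d\sigma$, so this proves \eqref{SV}. \qed

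\end{document}
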